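# Reflection symmetry and critical regions in a one-dimensional flat band lattice with a general quasi-periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier work found critical regions in a flat band lattice with a cosine potential, by mapping it onto an exactly solvable model. Here the cosine is replaced by an arbitrary analytic potential $V=v+c$, of any strength, that crosses zero twice per period. For Diophantine frequencies and almost every offset $c$, it is proved that a critical region adjoins the flat band if and only if $v$ has a reflection symmetry. (At most one value of the gap parameter is excluded.) In this region the Lyapunov exponent vanishes on the spectrum, and the spectrum has zero measure and is purely singular continuous. Furthermore, for every irrational frequency, the Lyapunov exponent near the flat band obeys a square-root law whose amplitude is found exactly. Finally, an arbitrarily weak asymmetric second harmonic is shown to destroy the critical regions of the cosine model, away from at most four energies.

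## I. Introduction

Flat bands carry compact localized states [1] and respond strongly to perturbations. With a quasi-periodic potential they can produce mobility edges [2] and critical states [3].

The Aubry-André model [4] is critical at only one value of its coupling. Its generalization by Ganeshan, Pixley and Das Sarma [5] has the potential

$$\frac{2\lambda\cos(2\pi\beta n+\phi)}{1-\alpha\cos(2\pi\beta n+\phi)} .\tag{1}$$

For $|\alpha|>1$ this potential is unbounded, and whole intervals of energy become critical [6,7]. Zhang [8] showed that a bounded three-band lattice with the potential $V_0\cos(2\pi\beta n+\phi)$ on one sublattice reduces to Eq. (1) with $\alpha=V_0/2E$. He obtained its Lyapunov exponent, its critical regions, and the index $\nu=1/2$ of the localization length at the localized-critical transitions.

Many other solvable models with critical regions have since been constructed [9–12]. In most of them a phase mismatch between two modulations removes the critical states [12,13], although Ref. [12] gives an exception. Singular continuous spectrum has been proved for the extended Harper model [14], and by Wang and Zhou [15] for a mosaic chain and its dual. These results rely on an exactly computable Lyapunov exponent or an exact duality, and so on a special form of the modulation. Ref. [15] leaves the case of general potentials open. For ordinary Schrödinger chains, in fact, a typical analytic potential has no critical energies [16].

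Two questions therefore arise. Is the critical region of Ref. [8] an accident of the cosine? If it is not, which potentials have one?

In this work both questions are answered near the flat band, for potentials that cross zero twice. The deciding property is reflection symmetry (Theorem 3). The potential need not be weak or close to a cosine. The usual decoupling argument for unbounded potentials [17] is not available, because the poles of the effective potential move with the energy [15]. It is replaced by an estimate on the response to a resonant plane wave.

The paper is arranged as follows. Sec. II gives the model and its reduction to a single chain. Sec. III treats the Lyapunov exponent, and Sec. IV the critical regions. Sec. V is a summary. Three lemmas are proved in the appendices.

## II. A tight-binding Hamiltonian with a flat band

The Hamiltonian of Ref. [8], with a general potential on the first sublattice, is

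$$H=\begin{pmatrix}m+V&\Pi&0\\ \Pi&0&\Pi\\0&\Pi&-m\end{pmatrix},\qquad (\Pi\psi)(n)=\frac{it}{\sqrt2}[\psi(n+1)-\psi(n-1)].\tag{2}$$

Here $t,m>0$, and the potential in cell $n$ is $V(2\pi\beta n+\phi)$ with $\beta$ irrational. We write $V=v+c$, where $v$ is real analytic and $2\pi$-periodic and $c$ is a real offset. For $V=0$ the flat band lies at $E=0$. The spectrum $\Sigma=\Sigma_c$ does not depend on $\phi$.

For $E\ne0,-m$, put $u=\psi_1+\psi_3$ and $y=-\psi_1/(E+m)$. The equation $H\psi=E\psi$ gives $u=(V-2E)y$ and $\Pi^2u=E(E+m)\psi_3$. Even and odd cells decouple, and on each of the two chains

$$-\Delta u=su+\kappa y,\qquad u_n=d(\theta_n)y_n,\qquad \theta_n=\theta+n\omega .\tag{3}$$

Here $(\Delta u)_n=u_{n+1}+u_{n-1}-2u_n$, the phase $\theta$ is $\phi$ or $\phi+2\pi\beta$, and

$$\omega=4\pi\beta,\qquad d=V-2E,\qquad s=\frac{2E(E+m)}{t^2},\qquad \kappa=s(E+m).$$

The correspondence between $\psi$ and $y$ is one-to-one. It preserves square summability and polynomial bounds. Away from the zeros of $d$, Eq. (3) reads $\Delta u+Wu=0$, with

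$$W=s+\frac{\kappa}{d},\qquad A(\theta)=\begin{pmatrix}2-W(\theta)&-1\\1&0\end{pmatrix},\qquad A_N(\theta)=A(\theta_N)\cdots A(\theta_1).\tag{4}$$

Let $\langle f\rangle_\varepsilon$ be the mean of $f$ on the circle $\operatorname{Im}\theta=\varepsilon$, with $\langle f\rangle=\langle f\rangle_0$. Define $L_\varepsilon=\lim N^{-1}\langle\log\|A_N\|\rangle_\varepsilon\ge0$. The Lyapunov exponent per cell is $\gamma(E)=L_0/2$.

Let $J_n(\theta)$ be the restriction of $-\Delta-W$ to the sites $1,\dots,n$. Put $G_n=J_n^{-1}$ and $P_n=\det J_n$, with $P_0=1$. The solution with $u_0=0$, $u_1=1$ is $u_n=P_{n-1}$. Up to sign, the four entries of $A_N$ are determinants of this kind.

If $V$ changes sign, then **$\Sigma$ accumulates at $E=0$ from both sides.** To see this, choose two even cells $j,k$ at which $0<V<\delta$. Let $\psi_1=-\psi_3$ equal $1$ at $j$, $-1$ at $k$, and zero elsewhere. The equation $\Pi\psi_2=-m\psi_1$ has a finitely supported solution, and then $H\psi=(V\psi_1,0,0)$. Hence $\langle\psi,H(H-\delta)\psi\rangle<0$, so $\Sigma$ meets $(0,\delta)$. The same argument applies to $(-\delta,0)$.

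## III. Lyapunov exponent for a general quasi-periodic potential

We use three published results.

- For an analytic $SL(2,\mathbb C)$ cocycle over an irrational rotation, $L_\varepsilon$ is convex and piecewise linear in $\varepsilon$, with integer slopes [16].
- Suppose an analytic $2\times2$ cocycle, possibly singular, has two distinct exponents, and the larger is affine in $\varepsilon$ near $0$. Then the cocycle has a continuous dominated splitting [18].
- Almost every energy, with respect to the spectral measure, has a nonzero polynomially bounded solution [19].

**Lemma 1.** *Let $E\ne0,-m$ be real and $0<h<h_1$. Suppose that $d$ has $Z$ zeros per period in $|\operatorname{Im}\theta|\le h_1$, all real and simple.*

*(a) If $L_{h_1}-L_h<h_1-h$, then $L_0\ge L_h$.*

*(b) If $Z=2$ and $E\in\Sigma$, then $L_0\le L_h$.*

*Proof.* The matrix $D=dA$ is analytic. By Jensen's formula its top exponent is $L_\varepsilon+\langle\log|d|\rangle+Z|\varepsilon|/2$. This function is even and convex. So $L_\varepsilon$ is continuous on $[0,h_1]$, and its slopes are integers not less than $-Z/2$.

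In case (a), the slopes on $(0,h)$ are less than $1$, and hence at most $0$.

In case (b), it suffices to exclude the slope $-1$ at $0^+$. With that slope we have $L_0>0$, and the top exponent of $D$ is constant near $\varepsilon=0$. The two exponents of $D$ differ by $2L_0$, so $D$ is dominated. It remains dominated at nearby energies.

In a continuous frame of determinant one, $D=\operatorname{diag}(\lambda_1,\lambda_2)$ with $\lambda_1\ne0$ and $\lambda_1\lambda_2=d^2$. By domination, products of $|d/\lambda_1|$ along orbits decay exponentially. For $U_n=(u_n,u_{n-1})^T$, Eq. (3) gives

$$d\,U_{n+1}=DU_n,\qquad d\,U_n=(\operatorname{adj}D)U_{n+1},$$

even at zeros of $d$. The components in this frame therefore obey

$$U^{(1)}_n=(d/\lambda_1)U^{(1)}_{n+1},\qquad U^{(2)}_{n+1}=(d/\lambda_1)U^{(2)}_n .$$

Thus every polynomially bounded solution vanishes, for all energies near $E$. This gives $E\notin\Sigma$. ∎

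Now let $V$ have $Z\ge2$ real zeros $\vartheta_j$ per period, all simple. For small $h>0$ define

$$\chi=1+m\langle 1/V\rangle_h,\qquad\text{so that}\qquad \operatorname{Im}\chi=-\frac m2\sum_j\frac1{V'(\vartheta_j)} .\tag{5}$$

The number $\chi$ does not depend on $h$. The second formula follows from the residue theorem.

**Theorem 1.** *For every irrational $\beta$, as $E\to0$,*

$$\gamma(E)\ \ge\ \frac1t\left|\operatorname{Im}\sqrt{m\chi E/2}\right|+o\big(\sqrt{|E|}\big).\tag{6}$$

*If $Z=2$, equality holds for $E\in\Sigma$. For any $Z$, if $\sum_j1/V'(\vartheta_j)\neq0$, then $\gamma(E)>0$ for all small $E\ne0$.*

*Proof.* Take $h$ so small that $V$ has no nonreal zeros in $|\operatorname{Im}\theta|\le2h$. Put $k=\sqrt{|s|}$ and use the variables $u_n$ and $(u_n-u_{n-1})/k$. On $\operatorname{Im}\theta=h$ the transfer matrix becomes

$$I+k\begin{pmatrix}0&1\\-\operatorname{sgn}(s)(1+m/V)&0\end{pmatrix}+o(k).$$

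Conjugation by $\begin{pmatrix}1&0\\kp(\theta)&1\end{pmatrix}$ adds $p(\theta)-p(\theta+\omega)$ to the lower left entry of the displayed matrix. Since $\beta$ is irrational, a suitable trigonometric polynomial $p$ brings this entry arbitrarily close to its mean, $-\operatorname{sgn}(s)\chi$.

The resulting constant matrix has eigenvalues $\pm i\sqrt{\operatorname{sgn}(s)\chi}$. An adapted norm bounds the exponent from above. When the eigenvalues have nonzero real part, an invariant cone bounds it from below. Hence $L_h=|\operatorname{Im}\sqrt{s\chi}|+o(k)$.

The same formula holds for $L_{2h}$. Now apply Lemma 1 and use $s=2mE/t^2+O(E^2)$. ∎

For $V=V_0\cos\theta$ we have $\chi=1$, and Eq. (6) reproduces the square-root law of Ref. [8] for $E<0$. For a general potential with two zeros, the index is still $\nu=1/2$ on each side where the amplitude is nonzero. If the slopes at the two zeros differ in magnitude, the exponent is positive on both sides of the flat band.

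The effect of asymmetry is not confined to small energies. In the present notation, the critical regions of Ref. [8] are given by $|2E|<|V_0|$ and $0<s<4$.

**Theorem 2.** *Let $V=V_0(\cos\theta+\eta\sin2\theta)$, with $\beta$ irrational. Let $E$ range over a compact set on which $|2E|<|V_0|$, $0<s<4$ and $s(4-s)\ne4\sin^2(2\pi\beta)$. Then, uniformly as $\eta\to0$,*

$$\gamma(E)\ \ge\ \frac{|\kappa\eta|}{|V_0|\sqrt{s(4-s)}}+O(|\eta|^{4/3}),\tag{7}$$

*with equality for $E\in\Sigma$.*

*Proof.* Let $e^{h}=|\eta|^{-2/3}$. In $|\operatorname{Im}\theta|\le h+1$ the function $d$ has only its two real zeros. For $h\le\operatorname{Im}\theta\le h+1$ and $z=e^{-i\theta}$,

$$d=\tfrac12V_0z\,[1+i\eta z+O(|z|^{-1})],\qquad W=s+\frac{2\kappa}{V_0}(e^{i\theta}-i\eta)+O(|\eta|^{4/3}).$$

Write $2-s=2\cos\rho$ with $0<\rho<\pi$. The hypotheses give $e^{i\omega}\notin\{1,e^{\pm2i\rho}\}$. So a conjugation of the form $I+Ye^{i\theta}$ removes the term $e^{i\theta}$, with an error $O(|\eta|^{4/3})$.

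What remains is a constant matrix with trace $2\cos\rho+2i\kappa\eta/V_0$. The norm and cone bounds then give

$$L_\varepsilon=\frac{|\kappa\eta|}{|V_0|\sin\rho}+O(|\eta|^{4/3}),\qquad h\le\varepsilon\le h+1 .$$

Lemma 1 completes the proof. ∎

## IV. Critical regions for reflection symmetric potentials

From now on $\beta$ is Diophantine. That is, for some $b>0$ and $\tau\ge1$,

$$|e^{ij\omega}-1|\ge b|j|^{-\tau}\qquad(j\ne0).$$

This includes the golden mean and almost every other $\beta$.

Let $\mathcal C$ be an open interval of offsets for which $v+c$ has exactly two zeros per period, both simple. On $\mathcal C$ the function $\chi(c)$ is real analytic. We assume that it is not identically zero, which excludes at most one value of $m$. For even $v$, Eq. (5) shows that $\chi$ is real.

**Theorem 3.**

*(i) Let $v$ be even. For almost every $c\in\mathcal C$ there is $E_1>0$ such that the interval $0<\chi E<E_1$ is a critical region. Precisely, in this interval:*

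- *the spectrum is nonempty and has zero Lebesgue measure;*
- *$\gamma(E)=0$ at every point of the spectrum;*
- *the spectrum is purely singular continuous for every $\phi\notin2\pi\beta\mathbb Z+\pi\mathbb Z$.*

*Moreover, for every $c\in\mathcal C$ with $\chi\ne0$ and every $p$, one has $\gamma(E)=O(|E|^p)$ for $E\in\Sigma$ with $\chi E>0$.*

*(ii) Let $v$ be symmetric about no point. Then for every $c$ outside a discrete subset of $\mathcal C$, one has $\gamma(E)>0$ for all small $E\ne0$.*

A potential symmetric about another point reduces to (i) by a shift of $\phi$. In case (i), Theorem 1 gives $\gamma\sim\sqrt{m|\chi E|/2}\,/t$ on the spectrum on the opposite side. The transition is therefore pinned at the flat band.

As an example, take $V=V_0(\cos\theta+\eta\cos2\theta)+c$. As a polynomial in $\cos\theta$, let it have roots $x_1,x_2$ with $|x_1|<1<|x_2|$. Partial fractions give

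$$\chi=1-\frac{m}{2\eta V_0|x_1-x_2|\sqrt{x_2^2-1}} .$$

This can be negative, and then the critical region lies below the flat band.

*Proof of (ii).* The zeros obey $d\vartheta_j/dc=-1/v'(\vartheta_j)$. Hence

$$\operatorname{Im}\chi=\frac m2\,\frac{d}{dc}(\vartheta_1+\vartheta_2).$$

If this vanishes identically, then $\vartheta_1+\vartheta_2$ is a constant $2\vartheta$. Then $v(2\vartheta-\theta)=v(\theta)$ on an interval, and hence everywhere. Otherwise the zeros of $\operatorname{Im}\chi$ are isolated, and Theorem 1 applies. ∎

The rest of this section proves (i). It suffices to work near one offset $c_0$ with $\chi(c_0)\ne0$.

Choose $h$, and a complex disc about $c_0$ on which $\chi$ is bounded away from zero, with the following property. For $c$ in the disc and small complex $E$, the function $d$ has exactly two zeros in $|\operatorname{Im}\theta|\le2h$, and they lie in $|\operatorname{Im}\theta|<h/4$. For real $c$ and $E$ they are real and simple, and are denoted $\pm\vartheta_0$.

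Constants $C$ below do not depend on the phase, on lengths, or on the parameters $\rho$ and $\delta$.

### A. Bloch waves at a complex phase

For a large exponent $T>\tau+1$, to be fixed later, let

$$\mathcal P=\{\rho:\ |e^{i(2\rho+j\omega)}-1|\ge\tfrac b2|j|^{-T}\ \text{ for all } j\ne0\}.$$

Let $x$ be small. A point of $(0,x)$ can violate the $j$th condition only if $|j|\ge(b/4x)^{1/\tau}$. That condition removes at most two intervals, of length $O(|j|^{-T})$. So the lengths $\ell_i$ of the components of $(0,x)\setminus\mathcal P$ satisfy

$$\sum_i\ell_i^{\,a}\le Cx^{(aT-1)/\tau}\qquad(1/T<a\le1).\tag{8}$$

Taking $a=1$ shows that every component $(\rho_1,\rho_2)$ near the origin has $0<\rho_1<\rho_2\le2\rho_1$.

**Lemma 2.** *For small positive $\rho\in\mathcal P$ there is a function $E_\rho(c)$, holomorphic in the disc and real for real $c$, with*

$$E_\rho(c)=\frac{t^2\rho^2}{2m\chi(c)}[1+O(\rho^2)],\qquad |E_\rho(c)-E_{\rho'}(c)|\le C|\rho-\rho'|.\tag{9}$$

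*At $E=E_\rho(c)$, the equation $\Delta u+Wu=0$ has solutions $e^{\pm in\rho}f_\pm(\theta_n)$ for $|\operatorname{Im}\theta-h|<h/4$. The functions $f_\pm=1+O(\rho^2)$ are periodic and holomorphic there.*

The proof is in Appendix A. The evenness of $v$ is what makes $E_\rho(c)$ real. The Wronskian

$$w=e^{i\rho}f_+(\theta+\omega)f_-(\theta)-e^{-i\rho}f_-(\theta+\omega)f_+(\theta)=2i\rho+O(\rho^2)$$

is constant, and near $\operatorname{Im}\theta=h$

$$P_{n-1}(\theta)=\frac{e^{in\rho}f_+(\theta_n)f_-(\theta)-e^{-in\rho}f_-(\theta_n)f_+(\theta)}{w}.\tag{10}$$

The matrix of the two solutions is bounded, and its inverse is $O(1/\rho)$. If the energy is changed by at most $\delta$, this matrix conjugates $A$ to $\operatorname{diag}(e^{i\rho},e^{-i\rho})+O(\delta/\rho)$. By Lemma 1(b), for small $E\neq0$,

$$E\in\Sigma_c,\quad |E-E_\rho(c)|\le\delta\quad\Longrightarrow\quad L_0(E)\le C\delta/\rho .\tag{11}$$

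So spectral points on the curves $E_\rho(c)$ have zero exponent. Between the curves lie resonance windows, one for each component of the complement of $\mathcal P$. These windows are dense. To obtain a critical interval, we must show that they contain no spectrum.

### B. The spectrum rarely approaches a given curve

Put $a_N=\langle\log\|A_N\|\rangle$ and $\sigma=1/(2\tau+2)$. The next lemma is proved in Appendix B.

**Lemma 3.** *Uniformly for real $c$ near $c_0$ and small real $E$, the standard deviation of $\log\|A_N(\theta)\|$ over real $\theta$ is at most $CN^{1-\sigma}$. If $N$ is a power of two, then $NL_0\le a_N\le NL_0+CN^{1-\sigma}$.*

**Lemma 4.** *Let $a=\sigma/192$. There is a real interval $I$ centered at $c_0$ such that, for small positive $\rho\in\mathcal P$ and all $\delta>0$,*

$$\big|\{c\in I:\ \operatorname{dist}(E_\rho(c),\Sigma_c)\le\delta\}\big|\le C\delta^a/\rho .\tag{12}$$

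*Proof.* We may assume $\delta^a<\rho$. Choose powers of two $N$ and $n+1$ with

$$\tfrac12\delta^{-1/12}<N\le\delta^{-1/12},\qquad \tfrac12N^{\sigma/2}<n+1\le N^{\sigma/2}.$$

Then $n\rho\to\infty$ as $\rho\to0$. In Steps 1–3 the energy is $E=E_\rho(c)$.

*Step 1: a bound along the curve.* We claim that for every real $\theta$, every length $k$, and all unit vectors $e,e'$ independent of $c$,

$$\int_I|\langle e,G_ke'\rangle|^{1/2}\,dc\le C/\rho .\tag{13}$$

This is a fractional moment bound in the sense of Ref. [20].

Let $\varsigma=\operatorname{sgn}\chi(c_0)$ and $g=e^{\varsigma(c-c_0)}$. Along the curve, $E$, $s$ and $\kappa$ are holomorphic in $c$, real on the real axis, and $O(\rho^2)$. Also $\kappa=m\rho^2[1+O(\rho^2)]/\chi$. In a small half-disc $|c-c_0|<r$, $\operatorname{Im}c>0$, Cauchy's estimates give

$$\varsigma\operatorname{Im}g,\ \operatorname{Im}d\ \ge\tfrac12\operatorname{Im}c,\qquad |\operatorname{Im}gs|,\ |\operatorname{Im}g\kappa|\le C\rho^2\operatorname{Im}c,\qquad \varsigma\operatorname{Re}g\kappa\ge\rho^2/C .$$

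For small $\rho$ we also have $|d|\le|v+c_0|+2r$. Hence, as quadratic forms,

$$\varsigma\operatorname{Im}(gJ_k)\ge\operatorname{Im}c\,\big[-\tfrac12\Delta+\rho^2Q(\theta_j)\big],\qquad Q=\frac{C_1}{(|v+c_0|+2r)^2}-C_2 ,$$

where $C_1,C_2>0$ do not depend on $r$.

Since $v+c_0$ has a zero, $\langle Q\rangle\to\infty$ as $r\to0$. Fix $r$ so that $\langle Q\rangle\ge2$. Choose a trigonometric polynomial $p$ with $Q(\theta)\ge\frac32+p(\theta+\omega)-p(\theta)$. Summation by parts gives

$$\rho^2\Big|\sum_j[p(\theta_{j+1})-p(\theta_j)]|u_j|^2\Big|\le\tfrac12\langle u,-\Delta u\rangle+2\rho^4\|p\|_\infty^2\|u\|^2 .$$

Thus $\varsigma\operatorname{Im}(gJ_k)\ge\rho^2\operatorname{Im}c$ for small $\rho$.

It follows that $F=i\varsigma\langle e,(gJ_k)^{-1}e\rangle$ has positive real part in the half-disc, and that $|F(c_0+ir/2)|\le C/\rho^2$. The function $\operatorname{Re}\sqrt F$ is positive and harmonic, and it is at least $\sqrt{|F|/2}$. Its boundary integral over $I=(c_0-r/2,c_0+r/2)$ is at most a constant times its value at $c_0+ir/2$. This proves Eq. (13) for $e=e'$, and polarization gives the general case.

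*Step 2: a resonant plane wave.* For real $c$, consider

$$S(\theta)=\sum_{j=1}^n\sin(j\rho)P_{j-1}(\theta).$$

By Eq. (10), $S=(n/2\rho)[1+o(1)]$ on $\operatorname{Im}\theta=h$. So on this circle $|S|\ge n$, and $S$ has winding number zero.

The function $S$ has no poles in $0<\operatorname{Im}\theta\le h$. By Jensen's formula, used as in Ref. [21], $\langle\log|S|\rangle_\varepsilon$ is convex on $(0,h]$ and has slope zero at $h$. It is continuous at $\varepsilon=0$. Therefore $\langle\log|S|\rangle\ge\log n$.

On the other hand, $G_n(j,n)=P_{j-1}/P_n$. So $S=\sqrt n\,P_nX_0$, where $X_0$ is a matrix element of $G_n$ between two fixed vectors of norm at most one. With $p_n=\langle\log|P_n|\rangle$ we obtain

$$p_n\ge\tfrac12\log n-\langle\log^+|X_0|\rangle .\tag{14}$$

*Step 3: passage to infinite length.* Let $n_i+1=2^i(n+1)$. For $i\ge1$, let $X_i$ be the central diagonal element of $G_{n_i}$. Cramer's rule gives

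$$p_{n_i}=2p_{n_{i-1}}-\langle\log|X_i|\rangle .$$

Since $p_{n_i}\le a_{n_i}$, iteration and Eq. (14) yield

$$(n+1)L_0\ge\tfrac12\log n-Y,\qquad Y=\sum_{i\ge0}2^{-i}\langle\log^+|X_i|\rangle .$$

By convexity, $e^{Y/4}\le\sum_i2^{-i-1}\langle1+|X_i|^{1/2}\rangle$. So Eq. (13) gives $\int_Ie^{Y/4}dc\le C/\rho$. Outside a set of offsets of measure $Cn^{-1/8}/\rho\le C\delta^a/\rho$, we therefore have

$$L_0(E_\rho(c))\ge1/(n+1).\tag{15}$$

*Step 4: nearby energies.* Consider the four matrices $J$ whose determinants are the entries of $A_N$ at $E_\rho(c)$. Let $M$ be the largest norm of their inverses. Summing Eq. (13) over matrix entries gives $\int_I\langle M^{1/2}\rangle dc\le CN^2/\rho$.

Discard a further set of offsets of measure $C/(\rho N)$. For the remaining offsets, $M\le N^6$ for nine tenths of the phases. For nine tenths of the phases we also have $|d(\theta_j)|\ge N^{-2}$ for all $1\le j\le N$.

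Let $|E-E_\rho(c)|\le\delta$. For phases with both properties, each $W(\theta_j)$ changes by at most $C\delta N^4\le CN^{-8}$. Each determinant then changes by a factor $1+O(1/N)$, so

$$\|A_N(E,\theta)\|\ge\tfrac14\|A_N(E_\rho(c),\theta)\| .$$

By Lemma 3 and Chebyshev's inequality, among these phases there is one at which both logarithms are within $CN^{1-\sigma}$ of their means. The second part of Lemma 3 now gives

$$L_0(E_\rho(c))\le L_0(E)+CN^{-\sigma}.$$

If $E\in\Sigma_c$, Eqs. (11) and (15) imply $N^{-\sigma/2}\le C\delta/\rho+CN^{-\sigma}$. This is false for small $\rho$. So no spectrum lies within $\delta$ of $E_\rho(c)$ for the remaining offsets. ∎

### C. The critical interval

One more ingredient is needed. It is proved in Appendix C.

**Lemma 5.** *Let $c$ be real and $\phi\notin2\pi\beta\mathbb Z+\pi\mathbb Z$. Then $E_\rho(c)$ is not an eigenvalue of $H$.*

*Proof of Theorem 3(i).* Extend $\rho\mapsto E_\rho(c)$ linearly across the components of the complement of $\mathcal P$. The extension is continuous, tends to zero with $\rho$, and has the sign of $\chi$. So every small $E$ with $\chi E>0$ either equals some $E_\rho(c)$ with $\rho\in\mathcal P$, or lies in the window belonging to a component $(\rho_1,\rho_2)$.

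By Eq. (9), that window is within $C\ell$ of $E_{\rho_1}(c)$, where $\ell=\rho_2-\rho_1$. By Lemma 4, it meets $\Sigma_c$ only for a set of $c\in I$ of measure at most $C\ell^a/\rho_1$.

Fix $T$ with $aT-1>2\tau$. By Eq. (8), these measures sum to $O(x)$ over the components with $x/4\le\rho_1\le x/2$. Their total over all dyadic $x$ is finite. By the Borel-Cantelli lemma, for almost every $c$ only finitely many windows meet $\Sigma_c$.

Each window is at a positive distance from $E=0$. So for such $c$, every spectral point in some interval $0<\chi E<E_1$ has the form $E_\rho(c)$ with $\rho\in\mathcal P$. Eq. (11) with $\delta=0$ gives $\gamma=0$ at these points, and Sec. II shows that they exist.

Next let $\delta\to0$ in Lemma 4. For each $\rho$, the set of $c$ with $E_\rho(c)\in\Sigma_c$ has measure zero. By Fubini's theorem, for almost every $c$ the set of such $\rho$ has measure zero. Its image under the Lipschitz map $\rho\mapsto E_\rho(c)$ also has measure zero. This excludes absolutely continuous spectrum, and Lemma 5 excludes eigenvalues.

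Finally, take any $c\in I$. A spectral point in a window has $|E|$ of order $\rho_1^2$, and Eqs. (8) and (11) give $\gamma\le C\rho_1^{(T-1)/\tau-1}$. Since $T$ can be arbitrarily large, $\gamma=O(|E|^p)$ for every $p$. ∎

## V. Summary

The critical region next to the flat band does not depend on the solvability of the cosine model. For analytic potentials that cross zero twice, and for almost every offset, it is present exactly when the potential has a reflection symmetry. One number, $\chi$, determines the side on which it lies and the amplitude of the square-root law on the other side. When $\chi$ is not real, the Lyapunov exponent is positive on both sides.

Some limits of these results should be noted. The width $E_1$ is not explicit, and we have not decided whether exceptional offsets really occur. Absence of eigenvalues is not proved for a countable set of phases, which includes $\phi=0$. Where $\gamma>0$, we do not prove that the spectrum is pure point. For potentials with more than two zeros, only the lower bound (6) is obtained.

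## Appendix A: Construction of the Bloch waves

This is a KAM construction of the Dinaburg-Sinai type [22], with the Newton step arranged as by Levi and Moser [23]. Put

$$\mathcal L_\rho f=e^{i\rho}f(\theta+\omega)+e^{-i\rho}f(\theta-\omega)-2\cos\rho\,f(\theta).$$

On the strip $|\operatorname{Im}\theta-h|<h/2$ we have $W=O(|E|)$. For $\pm\rho\in\mathcal P$ we seek $f$ near $1$, and a number $\lambda$, such that

$$e:=\mathcal L_\rho f+(W-\lambda)f=0 .\tag{A1}$$

Start from $f=1$ and $\lambda=0$. Replace $f$ by $f(1+\varphi)$ and $\lambda$ by $\lambda+\mu$, and set

$$X(\theta)=f(\theta)f(\theta+\omega)[\varphi(\theta+\omega)-\varphi(\theta)].$$

Direct substitution shows that the new error is $(e-\mu f)\varphi$, provided that

$$e^{i\rho}X(\theta)-e^{-i\rho}X(\theta-\omega)=\mu f^2-fe .$$

The nonzero Fourier modes of $X$ are obtained by division, and the divisors are controlled by $\rho\in\mathcal P$. The mean $X_*$ of $X$ and the number $\mu$ must satisfy

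$$\mu\langle f^2\rangle_h-2iX_*\sin\rho=\langle fe\rangle_h,\qquad \big\langle X/[f\,f(\cdot+\omega)]\big\rangle_h=0 .$$

The matrix of this linear system for $(\mu,X_*)$ is

$$\begin{pmatrix}1&-2i\sin\rho\\0&1\end{pmatrix}+O(\|f-1\|).$$

It is invertible uniformly in $\rho$. The second equation allows us to solve for $\varphi$, with zero mean, using the Diophantine condition on $\omega$.

If the strip is narrowed by $\varepsilon$, then $|\mu|\le C\|e\|$ and $\|\varphi\|\le C\varepsilon^{-T-\tau-2}\|e\|$. Take $\varepsilon=2^{-k}h/8$ at step $k=0,1,\dots$. The errors obey $\|e_{k+1}\|\le C^{k+1}\|e_k\|^2$, so the scheme converges for small $E$.

The limit is holomorphic in $(E,c)$, and $f=1+O(E)$. Averaging Eq. (A1) gives

$$\lambda(\rho)=\langle W\rangle_h+O(E^2)=2m\chi E/t^2+O(E^2).\tag{A2}$$

Let $(f,\lambda)$ solve Eq. (A1) at $\rho$, and let $(\tilde f,\tilde\lambda)$ be any solution at $-\rho'$ with $\tilde f$ near $1$. The transpose of $\mathcal L_{\rho'}$ is $\mathcal L_{-\rho'}$, so

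$$(\lambda-\tilde\lambda)\langle f\tilde f\rangle_h=\langle\tilde f(\mathcal L_\rho-\mathcal L_{\rho'})f\rangle_h .$$

Thus $\lambda$ is unique, even in $\rho$, and Lipschitz in $\rho$.

For real $E,c$ and even $v$, we have $\overline{W(-\bar\theta)}=W(\theta)$. Then $\overline{f(-\bar\theta)}$ solves Eq. (A1) with $\bar\lambda$ in place of $\lambda$. By uniqueness, $\lambda$ is real.

The equation $\Delta u+Wu=0$ corresponds to $\lambda=2-2\cos\rho$. By Eq. (A2), $\partial_E\lambda$ is bounded away from zero for small $E$. Solving for $E$ proves Lemma 2.

## Appendix B: Finite-length Lyapunov exponents

The proof of Lemma 3 uses the method of Goldstein and Schlag [24], with a four-point inequality in place of the avalanche principle.

Let $D_N=A_N\prod_{j=1}^Nd(\theta_j)$. The functions $N^{-1}\log\|D_N\|$ and $\log|d|$ are subharmonic and uniformly bounded above in $|\operatorname{Im}\theta|<2h$. Their means on the real circle are bounded below. By the Riesz representation [24], their $j$th Fourier coefficients are $O(1/|j|)$. So those of $F_N=\log\|A_N\|$ are $O(N/|j|)$.

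We also have $\langle|F_N(\cdot+\omega)-F_N|\rangle\le2a_1\le C$, which bounds the same coefficients by $C|j|^\tau$. Parseval's identity gives a variance of at most

$$C\sum_{j\ge1}\min(j^{2\tau},N^2j^{-2})\le CN^{2-2\sigma}.$$

For the second assertion, $a_N\ge NL_0$ by subadditivity. To get the upper bound, take four sites in increasing order, labelled $0,1,2,3$. Let $R_{ij}$ be the norm of the transfer matrix between two of them. It equals the largest Wronskian of a solution with unit data at $i$ and a solution with unit data at $j$. The Plücker identity for four solutions therefore gives

$$R_{02}R_{13}\le R_{03}R_{12}+R_{01}R_{23}.$$

Use the spacings $(N,N,N)$ and $(N,2N,N)$. In each case Chebyshev's inequality provides a phase at which all six logarithms are close to their means. With $e_N=CN^{1-\sigma}$,

$$2a_{2N}\le\max(a_{3N}+a_N,\,2a_N)+e_N,\qquad 2a_{3N}\le\max(a_{4N}+a_{2N},\,2a_N)+e_N .$$

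Put $b_N=a_{2N}-a_N$, and suppose that $b_N>e_N$. The first inequality gives $a_{3N}-a_{2N}\ge b_N-e_N$. The second then gives $a_{4N}-a_{3N}\ge b_N-2e_N$. Hence $b_{2N}\ge2b_N-3e_N$.

For a sufficiently large constant $C'$, the quantity $b_N/N-C'N^{-\sigma}$ therefore cannot decrease under doubling once it is positive. Its limit is $L_0\ge0$. So $b_N\le NL_0+C'N^{1-\sigma}$ for every $N$. Summing over powers of two proves Lemma 3.

## Appendix C: Absence of eigenvalues

The idea of combining an eigenfunction with its mirror image comes from the duality arguments of Refs. [14,25]. Here it is carried out with contour integrals, without a dual chain.

Fix $E=E_\rho(c)$. Let $\Gamma$ be the boundary of the cylinder $|\operatorname{Im}\theta|\le h$, and write $\oint F=(2\pi i)^{-1}\int_\Gamma F\,d\theta$. Let $\mathcal H$ be the Hardy space of periodic functions on $|\operatorname{Im}\theta|<2h$. By evenness, $f^\downarrow_\pm(\theta)=f_\mp(-\theta)$ are Bloch waves near the lower circle, with the same Wronskian.

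**1. A bilinear form.** On functions analytic near $\Gamma$, define

$$\mathcal M_xF=e^{ix}F(\theta+\omega)+e^{-ix}F(\theta-\omega)+(W-2)F .$$

By Eq. (10), the $P_n$ are bounded near $\Gamma$. For $\operatorname{Im}x>0$, their recurrences show that $\mathcal M_x$ has the two-sided inverse

$$\mathcal R_xg=\sum_{n\ge1}e^{inx}P_{n-1}(\theta)g(\theta_n).$$

Near the upper circle, Eq. (10) turns this into

$$\mathcal R_xg=\frac1w\sum_{\pm}\sum_{j\in\mathbb Z}\pm f_\mp(\theta)\,\widehat{(gf_\pm)}_j\,e^{ij\theta}\frac{\zeta_{\pm,j}}{1-\zeta_{\pm,j}},\qquad \zeta_{\pm,j}=e^{i(x\pm\rho+j\omega)},\tag{C1}$$

where the hat denotes a Fourier coefficient. The same formula with $f_\pm^\downarrow$ holds near the lower circle.

For almost every real $x$, the denominators are bounded below by a power of $|j|$. For such $x$, Eq. (C1) is the limit from $\operatorname{Im}x>0$, and it still inverts $\mathcal M_x$.

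For $g_1,g_2\in\mathcal H$, put $B_x(g_1,g_2)=\oint g_1\mathcal R_xg_2$. The transpose of $\mathcal M_x$ is $\mathcal M_{-x}$, and $\mathcal R_xe^{-i\theta}=e^{-i\theta}\mathcal R_{x-\omega}$. So for almost every real $x$,

$$B_x(g_1,g_2)=B_{-x}(g_2,g_1),\qquad B_x(e^{i\theta}g_1,e^{-i\theta}g_2)=B_{x-\omega}(g_1,g_2).\tag{C2}$$

**2. The rank of $B_x$ is at most two.** Suppose first that $2\vartheta_0\notin\omega\mathbb Z+2\pi\mathbb Z$, so that all poles of $P_{n-1}$ are simple. Let $r_\vartheta$ be the residue of $W$ at $\vartheta=\pm\vartheta_0$. At a pole $\theta_j=\vartheta$, the determinant factorizes into the parts to the left and right of site $j$. As a power series in $e^{ix}$,

$$B_x(g_1,g_2)=-\sum_{\vartheta=\pm\vartheta_0}r_\vartheta\Big[\sum_{j\ge1}e^{ijx}(P_{j-1}g_1)(\vartheta-j\omega)\Big]\Big[\sum_{k\ge1}e^{ikx}P_{k-1}(\vartheta)g_2(\vartheta+k\omega)\Big].$$

Hence every $3\times3$ minor of $B_x$ vanishes as a power series. Each coefficient of such a minor is continuous in $c$ at fixed $E$, so the restriction on $\vartheta_0$ can be dropped. The minors thus vanish for $\operatorname{Im}x>0$, and in the limit for almost every real $x$.

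**3. For some $g_1,g_2$, the function $x\mapsto B_x(g_1,g_2)$ is not integrable.** By Eq. (C1),

$$B_x(g_1,g_2)=\sum_{\pm,j}c_{\pm,j}\frac{\zeta_{\pm,j}}{1-\zeta_{\pm,j}},$$

with exponentially decaying coefficients. The poles in $x$ are distinct, because $\rho\in\mathcal P$ is small and positive. The coefficient $c_{+,0}$ is a nonzero multiple of

$$\langle g_1f_-\rangle_h\langle g_2f_+\rangle_h-\langle g_1f^\downarrow_-\rangle_{-h}\langle g_2f^\downarrow_+\rangle_{-h}.$$

Suppose this vanishes for all $g_1,g_2$. Then the Fourier coefficients of $f_\pm$ are proportional to those of $f^\downarrow_\pm$, so $f_\pm$ extend holomorphically across the cylinder. Their equation makes $Wf_\pm$ holomorphic, so $f_\pm(\vartheta_0)=0$. This gives $w=0$, a contradiction.

So choose $g_1,g_2$ with $c_{+,0}\ne0$. For large $\Lambda$, any finite partial sum containing that term exceeds $2\Lambda$ in modulus on a set of measure at least $|c_{+,0}|/(2\Lambda)$. The remainder exceeds $\Lambda$ on a set of measure at most

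$$\frac C\Lambda\Big(\sum_{\rm remainder}|c_{\pm,j}|^{1/2}\Big)^2 ,$$

and the factor in parentheses can be made arbitrarily small. Thus $\Lambda\,|\{x:|B_x|>\Lambda\}|$ does not tend to zero. This is impossible for an integrable function.

**4. An eigenfunction would make $B_x$ integrable.** Suppose that Eq. (3) has a nonzero solution $y\in\ell^2$ at a phase $\theta_*$, and now let $\theta_n=\theta_*+n\omega$. The condition on $\phi$ means that $2\theta_*\notin\omega\mathbb Z+2\pi\mathbb Z$. Define

$$\mu^+_x(g)=\sum_ne^{-inx}u_ng(\theta_n),\qquad F_x(\theta)=\frac{d(\theta)}2\sum_ne^{-inx}y_n\cot\frac{\theta-\theta_n}2 .$$

By Plancherel's theorem these series converge in $L^2(dx)$. Their values lie in the dual of $\mathcal H$, and in a Hardy space near $\Gamma$, respectively. The residue theorem gives $\mu_x^+(g)=\oint gF_x$.

With $q=(s-2)d+\kappa$, we have

$$\mathcal M_xF_x=\frac12\sum_ne^{-inx}\cot\frac{\theta-\theta_n}2\,\big[d(\theta+\omega)y_{n+1}+d(\theta-\omega)y_{n-1}+q(\theta)y_n\big].$$

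The bracket vanishes at $\theta=\theta_n$ by Eq. (3). So $\mathcal M_xF_x\in\mathcal H$ for almost every $x$, and

$$\mu_x^+=B_x(\,\cdot\,,\mathcal M_xF_x).$$

The mirror solution $y_{-n}$, at phase $-\theta_*$, gives a second functional $\mu^-_x$ in the range of $B_x$. The two satisfy

$$\mu^\pm_x(e^{i\theta}g)=e^{\pm i\theta_*}\mu^\pm_{x-\omega}(g).\tag{C3}$$

By ergodicity of the rotation, they are nonzero almost everywhere. They are also either independent almost everywhere or proportional almost everywhere.

If $\mu_x^-=k(x)\mu_x^+$, then Eq. (C3) gives $k(x-\omega)=e^{2i\theta_*}k(x)$. This requires $2\theta_*\in\omega\mathbb Z+2\pi\mathbb Z$, which is excluded. So the two functionals are independent, and by part 2 they span the range of $B_x$. The first identity in Eq. (C2) then gives a unique expansion

$$B_x(g_1,g_2)=\sum_{i,j=\pm}C_{ij}(x)\,\mu^i_x(g_1)\,\mu^j_{-x}(g_2).$$

By Eqs. (C2) and (C3), each $|C_{ij}|$ is invariant under $x\mapsto x-\omega$, and so is constant almost everywhere. Each product $\mu^i_x(g_1)\mu^j_{-x}(g_2)$ is integrable, by the Cauchy-Schwarz inequality. Hence $B_x(g_1,g_2)$ is integrable for all $g_1,g_2$. This contradicts part 3 and proves Lemma 5.
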